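\documentclass[prd,aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\dd}{\text{d}}
\newcommand{\result}[2]{\begin{quote}\textbf{Result #1.} \textit{#2}\end{quote}}

\begin{document}

\title{Sharp compactness bounds for spherical stars\\ beyond general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Buchdahl-type theorems for theories of gravity whose spherically symmetric master field equations derive from a potential function. In the Ziprick--Kunstatter family, the mitigation of the Buchdahl limit has so far been found numerically, and only for constant density. We reduce the constant-density limit to one quadrature and prove that it is the sharp bound for arbitrary non-increasing density profiles. This holds for every mass in a class containing the Bardeen and Fan--Wang theories, for every mass in the model integrated by Arrechea, Carballo-Rubio and Visser, and for all sufficiently large stars in a broad class of four-dimensional theories. The Kunstatter--Maeda--Taves family behaves differently. Its constant-density limit is exceeded whenever the characteristic function has positive second derivative, and we derive a replacement bound that is independent of the density profile. We also show that constant-density cores close to a non-degenerate inner horizon are radially unstable, with a growth rate that is asymptotically at least the surface gravity of that horizon.

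\bigskip
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How compact a static star can be is one of the simplest strong-field questions that can be put to a theory of gravity. In general relativity the answer has two parts. A star of constant density has finite central pressure only if $2M/R<8/9$, and no perfect fluid star whose density is non-increasing outwards can do better~\cite{Buchdahl,Bondi}. It is the second part, Buchdahl's theorem, that makes $8/9$ a property of the theory and not of one stellar model. The theorem extends to higher dimensions~\cite{PdL} and to fluids whose radial pressure exceeds the tangential one~\cite{Guven}.

The same question arises for theories in which black holes are regular. In spherical symmetry, a large class of these is described by second-order master field equations~\cite{Master}. Two subfamilies have received most attention, the Ziprick--Kunstatter (ZK) family~\cite{ZK} and the Kunstatter--Maeda--Taves (KMT) family~\cite{KMT}. The latter includes the spherical reductions of Lovelock and quasitopological gravities.

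Arrechea, Carballo-Rubio and Visser~\cite{ACV} derived the Tolman--Oppenheimer--Volkoff (TOV) equation for the master field equations, and integrated it numerically for constant density in one ZK model. They found a mitigated Buchdahl limit, as well as fluid cores inside the inner horizon whose stability they left open. In the KMT family, Bueno, Hennigar, Murcia and Vicente-Cano~\cite{Bueno} solved the constant-density problem exactly and obtained a limit for more general stars under additional conditions. Earlier, Wright~\cite{Wright} had found a bound in Gauss--Bonnet gravity which, for positive coupling, depends on the central density (see~\cite{CD,Park} for related theories). To our knowledge, no bound valid for general density profiles is available for ZK deformations of general relativity.

Here we supply such bounds. Our main result is that, in wide classes of ZK theories, a star of mass $M$ and radius $R$ with non-increasing density exists if and only if a single explicit integral, $\mathcal{C}(M,R)$ in Eq.~\eqref{eq:C}, is smaller than one. Buchdahl's argument does not apply to these theories, because the effective density that it requires to decrease outwards increases instead. We replace it with a comparison between Riccati equations. In the KMT family we show that the analogous statement is false for the theories of most interest, and we bound the amount by which it fails.

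The equilibrium equations and their constant-density solution are given in Sec.~\ref{sec:eq}. The ZK and KMT families are treated in Secs.~\ref{sec:ZK} and~\ref{sec:KMT}, and inner cores in Sec.~\ref{sec:cores}. Section~\ref{sec:conc} summarizes the results and their limitations. The estimates needed for the model of~\cite{ACV} are in App.~\ref{app}.

\section{Stellar equilibrium}
\label{sec:eq}

This section rewrites the equilibrium equations with the enclosed volume as coordinate, and then solves them for constant density.

\subsection{Equilibrium equations}

Consider the line element
\begin{equation}\label{eq:metric}
\dd s^2=-\zeta^2\,\dd t^2+\frac{\dd r^2}{\chi}+r^2\,\dd\Omega^2_{(D-2)},\qquad D\geq4,
\end{equation}
and a theory defined by a potential $\bm\Omega(r,\chi)$, with $\bm\alpha=\partial_r\bm\Omega$ and $\bm\beta=\partial_\chi\bm\Omega<0$. For static matter with density $\rho$, radial pressure $p$ and tangential pressure $p_t$, the master field equations are~\cite{Master,ACV}
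\begin{equation}\label{eq:field}
\bm\alpha+\bm\beta\frac{\dd\chi}{\dd r}=16\pi r^{D-2}\rho,\qquad
-\bm\beta\chi\frac{\dd\ln\zeta}{\dd r}-\frac{\bm\alpha}{2}=8\pi r^{D-2}p,
\end{equation}
together with conservation of the matter tensor.

Let $S$ be the area of the unit $(D-2)$-sphere, and define a volume and a mass by
\begin{equation}
v=\frac{S\,r^{D-1}}{D-1},\qquad \mu=\frac{S\,\bm\Omega}{16\pi}.
\end{equation}
\emph{A prime will always denote $\dd/\dd v$.} Since $\bm\beta<0$ we can solve for $\chi=X(v,\mu)$, and $X(v,M)$ is the metric function of the vacuum solution of mass $M$. We also define
\begin{equation}
s=\sqrt\chi,\qquad u=-\tfrac12\partial_\mu X=-\frac{8\pi}{S\bm\beta}>0,\qquad \rho_e=\frac{\partial_vX}{2u}.
\end{equation}
In four-dimensional general relativity, $u=1/r$ and the effective density $\rho_e$ is one third of the mean density $\mu/v$. The equations become
\begin{equation}\label{eq:tov}
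\mu'=\rho,\qquad ss'=u(\rho_e-\rho),\qquad \frac{\zeta'}{\zeta}=\frac{u(p+\rho_e)}{s^2},\qquad p'=-(\rho+p)\frac{\zeta'}{\zeta}-\Pi,
\end{equation}
with $\Pi=(D-2)(p-p_t)/[(D-1)v]$. Setting $Y=\zeta(p+\rho_e)/s$, direct differentiation gives
\begin{equation}\label{eq:lin}
\left(\frac\zeta s\right)'=\frac{u(\rho+p)\zeta}{s^3},\qquad \zeta'=\frac us\,Y,\qquad Y'=\frac\zeta s\,(\rho_e'-\Pi).
\end{equation}

By a \emph{star} of mass $M>0$ and radius $R$ we mean a solution on $0\leq v\leq V=v(R)$ with the following properties:
\begin{itemize}
\item $\rho$ is bounded and piecewise continuous, and $p$ is continuous and piecewise $C^1$.
\item $s>0$, $\zeta>0$, $\mu(0)=0$, $\mu(V)=M$ and $p(V)=0$.
\item $p\geq p_t$, so that $\Pi\geq0$. Perfect fluids have $\Pi=0$.
\end{itemize}
We write $s_R=s(V)$ and normalize time so that $\zeta(V)=s_R$. No equation of state is assumed, and the pressure may have either sign.

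The two families of theories are as follows.
\begin{itemize}
\item In the ZK family $\bm\Omega=-(1-\chi)\bm\beta(r)$, so $u$ depends only on $v$ and
\begin{equation}\label{eq:ZKdef}
X=1-2\mu u,\qquad \rho_e=\tau\,\frac\mu v,\qquad \tau=-\frac{vu'}{u}=\frac{1}{D-1}\frac{\dd\ln|\bm\beta|}{\dd\ln r}.
\end{equation}
We assume that $\bm\beta$ is smooth for $r>0$, and that $\tau$ is bounded with $\sup\tau<1$. Then $vu$ increases from $0$ to $\infty$. General relativity has $\tau=(D-3)/(D-1)$.
\item In the KMT family $\bm\Omega=(D-2)r^{D-1}h(\psi)$, with $\psi=(1-\chi)/r^2$. The characteristic function $h$ is smooth, with $h(0)=0$ and $h_\psi>0$. With $c=(D-1)(D-2)/16\pi$,
\begin{equation}\label{eq:KMTdef}
\frac\mu v=c\,h,\qquad u=\frac{r^2}{2cv\,h_\psi},\qquad \rho_e=c\left(h-\frac{2\psi h_\psi}{D-1}\right).
\end{equation}
\end{itemize}

\subsection{Constant-density stars}

Take a perfect fluid with $\rho=\rho_0=M/V$, so that $s=s_0(v)\equiv\sqrt{X(v,\rho_0v)}$. Conservation gives $(\rho_0+p)\zeta=\rho_0s_R$. The right-hand side of the first of Eqs.~\eqref{eq:lin} is then a known function, and
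\begin{equation}\label{eq:uniform}
\zeta=s_0\left\{1-\rho_0s_R\left[J(V)-J(v)\right]\right\},\qquad p=\rho_0\left(\frac{s_R}{\zeta}-1\right),\qquad J(v)=\int_0^v\frac{u}{s_0^3}\,\dd v .
\end{equation}
Hence the pressure is finite everywhere if and only if
\begin{equation}\label{eq:C}
\boxed{\;\mathcal C(M,R)\equiv\rho_0\,s_R\,J(V)<1.\;}
\end{equation}
For a four-dimensional ZK theory with $\bm\beta=-2B(r)$, this reads
\begin{equation}\label{eq:C4}
\frac{3M}{R^3}\sqrt{1-\frac{2M}{B(R)}}\int_0^R\frac{r^2}{B(r)}\left[1-\frac{2Mr^3}{R^3B(r)}\right]^{-3/2}\dd r<1 .
\end{equation}

Let $q=\rho_e/\rho_0$ on this solution. In both families $q<1$, so $s_0$ decreases from $s_0(0)=1$. Using $s_0s_0'=-u\rho_0(1-q)$ to change variables,
\begin{equation}\label{eq:Js}
\rho_0J=\int_{s_0}^1\frac{\dd\tilde s}{\tilde s^2\,(1-q)} .
\end{equation}
In the KMT family $q$ is constant, and Eq.~\eqref{eq:C} becomes $s_R>q$, as found in~\cite{Bueno}. In four-dimensional general relativity $q=1/3$, which gives $2M/R<8/9$. In the ZK family $q=\tau(v)$.

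We will also need the solution of the TOV equation that has density $\rho_0$ and infinite central pressure,
\begin{equation}\label{eq:pc}
p_c=\frac{1}{s_0J}-\rho_0 .
\end{equation}
Equation~\eqref{eq:C} is equivalent to $p_c(V)>0$.

\section{Compactness bounds for ZK theories}
\label{sec:ZK}

In this section we show that Eq.~\eqref{eq:C} constrains stars of non-constant density as well. Buchdahl's method requires $Y'\leq0$. By Eqs.~\eqref{eq:lin} and~\eqref{eq:ZKdef}, this already fails for constant density wherever $\tau$ increases, so a different argument is needed.

\subsection{Comparison with constant density}

Consider a star for which the mean density inside every sphere is at least the overall mean,
\begin{equation}\label{eq:dmu}
\delta\mu\equiv\mu-\rho_0v\geq0 .
\end{equation}
This holds if $\rho$, or just $\mu/v$, is non-increasing. It implies $0<s\leq s_0\leq1$.

Write $B=1/u$, so that $\rho_e=(1-s^2)B'/2$. By Eq.~\eqref{eq:lin}, $y=Y/\zeta$ obeys $sy'=\rho_e'-\Pi-y^2/B$. The density enters this equation only through the term $-ss'B'$ in $\rho_e'$, which we remove by defining
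\begin{equation}\label{eq:z}
z=y+sB'=\frac ps+\frac{1+s^2}{2s}B' .
\end{equation}
The result is a Riccati equation in which $s$ appears undifferentiated,
\begin{equation}\label{eq:riccati}
z'=\frac{1+s^2}{2s}B''-\frac{(z-sB')^2}{sB}-\frac\Pi s .
\end{equation}

Let $z_c$ be the function~\eqref{eq:z} built from $s_0$ and $p_c$, and set $\Delta=z_c-z$. At the surface $s=s_0$ and $p=0$, so $\Delta(V)=p_c(V)/s_R$. \emph{Our task is therefore to prove that $\Delta(V)>0$.} At the center, $p_c\to+\infty$ while $p$ is bounded. The difference between the terms in $B'$ is $O(vu)$, because $(1+s^2)/2s=1+O(v^2u^2)$. Hence $\Delta>0$ for small $v$.

Subtracting the two Riccati equations, and using $s_0-s=2\delta\mu/[B(s+s_0)]$, we obtain
\begin{equation}\label{eq:Delta}
\Delta'+\frac kv\,\Delta=g+\frac\Pi s+\frac{\Delta^2}{sB},\qquad
g=\frac{2\,\Gamma}{ss_0(s+s_0)}\,\frac{\delta\mu}{v^2},
\end{equation}
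where
\begin{gather}
Z=\frac{vz_c}{B},\qquad k=\frac{2(Z-s\tau)}{s},\qquad E=\frac{v^2B''}{2B}=\frac{\tau^2-\tau+v\tau'}{2},\nonumber\\
\Gamma=Z^2-ss_0\,\tau^2-(1-ss_0)E .\label{eq:Gamma}
\end{gather}
With the integrating factor $W=\exp\int k\,\dd v/v$, it follows that
\begin{equation}\label{eq:key}
(W\Delta)'\geq Wg .
\end{equation}

To determine the sign of $\Gamma$ we need a lower bound on $Z$. Let $\bar\tau(v)$ be the supremum of $\tau$ on $(0,v]$. Equation~\eqref{eq:Js} gives $\rho_0s_0J\leq(1-s_0)/(1-\bar\tau)$. Inserting this in Eq.~\eqref{eq:pc}, and using $\rho_0v/B=(1-s_0^2)/2$, we find
\begin{equation}\label{eq:Zlow}
Z-s_0\tau=\frac{1-s_0^2}{2s_0}\left(\frac{p_c}{\rho_0}+\tau\right)\geq\frac{1+s_0}{2}\left(1-\tau-\frac{\bar\tau-\tau}{s_0}\right).
\end{equation}

Consider a point at which $\tau=\bar\tau$ and $|\tau|\leq1$. There $\tau'\geq0$ and $2Z\geq(1-\tau)+s_0(1+\tau)\geq0$. Squaring this inequality and using $s_0^2\geq ss_0$ gives
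\begin{equation}
\Gamma\geq\tfrac14(1+2s_0+ss_0)(1-\tau^2)-\tfrac12(1-ss_0)\,v\tau' .
\end{equation}
The right-hand side is non-decreasing in $s_0$, and $s_0\geq s$. At every such point we thus have
\begin{equation}\label{eq:Glow}
\Gamma\geq\frac{(1+s)^2}{4}\left(1-\tau^2-2\lambda\,v\tau'\right),\qquad\lambda=\frac{1-s}{1+s}\in[0,1).
\end{equation}

\subsection{Theories with a sharp bound for every mass}

Suppose that the theory satisfies, for all $v>0$,
\begin{equation}\label{eq:cond}
0\leq2v\tau'\leq1-\tau^2 .
\end{equation}
Then $\tau=\bar\tau$ and $|\tau|\leq1$ everywhere, and Eq.~\eqref{eq:Glow} gives $g\geq0$. By Eq.~\eqref{eq:key}, $W\Delta$ is non-decreasing. It is positive near the center, so $\Delta(V)>0$. Conversely, if $X(V,M)>0$ and $\mathcal C<1$, then Eq.~\eqref{eq:uniform} provides a star. We have proved:

\result{1}{In any dimension $D\geq4$, consider a ZK theory satisfying Eq.~\eqref{eq:cond}. A star of mass $M$ and radius $R$ satisfying Eq.~\eqref{eq:dmu} exists if and only if $X(V,M)>0$ and $\mathcal C(M,R)<1$.}

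General relativity satisfies Eq.~\eqref{eq:cond}, so Buchdahl's theorem is a special case. As a less trivial example, take $D=4$ and
\begin{equation}\label{eq:family}
\bm\beta=-2r^{1-a}\left(r^b+\ell^b\right)^{a/b},\qquad0<a\leq4,\quad0<b\leq3 .
\end{equation}
With $x=r^b/(r^b+\ell^b)$ we have $3\tau=1-a(1-x)$ and $9v\tau'=ab\,x(1-x)$. Therefore
\begin{equation}
9(1-\tau^2)=\left[2+a(1-x)\right]\left[4-a(1-x)\right]\geq\tfrac32a(1-x)\cdot4x\geq18\,v\tau',
\end{equation}
which is Eq.~\eqref{eq:cond}. This family contains the Bardeen theory~\cite{Bardeen}, $(a,b)=(3,2)$, and the Fan--Wang theory~\cite{FW}, $(3,1)$. It also contains the odd-parity theory $(4,2)$ studied in~\cite{CCV}.

\subsection{Large stars in four dimensions}

Equation~\eqref{eq:cond} restricts $\bm\beta$ at short distances. We now show that, for $D=4$, this restriction can be dropped if the star is large. Assume only that:
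\begin{itemize}
\item[(i)] $u$ and $v\tau'$ are bounded, and $\tau\leq1/3$.
\item[(ii)] As $v\to\infty$, $\tau\to1/3$ and $v\tau'\to0$, with $\tau=\bar\tau$ for all large $v$.
\end{itemize}
Boundedness of $u$ just means that the vacuum metric function is bounded.

Let $\rho$ be non-increasing. Then $\delta\mu$ is concave and vanishes at $0$ and $V$, so that
\begin{equation}\label{eq:concave}
\frac{\delta\mu(v)}{1-v/V}\quad\text{is non-negative and non-decreasing.}
\end{equation}
The idea is that any excess mass in the central region, where $g$ may be negative, must be accompanied by an excess throughout the envelope, where $g$ is positive. Below, $C_1,C_2,\dots$ are positive constants that depend only on the theory.

Choose $v_0$ such that $\tau=\bar\tau\geq0$ and $1-\tau^2-2v\tau'\geq1/2$ for $v\geq v_0$. Equations~\eqref{eq:Zlow} and~\eqref{eq:Glow} then give
\begin{equation}
g\geq\frac{\delta\mu}{8v^2},\qquad k\geq\frac{(1+s_0)(1-\tau)}{s}\geq\frac43\qquad(v\geq v_0).
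\end{equation}
Set $v_1=2v_0$ and $\delta_1=\delta\mu(v_1)$. Take $V\geq4v_1$, and suppose that $\Delta(V)\leq0$. Integrating Eq.~\eqref{eq:key} from $v_1$ to $V$ with the help of Eq.~\eqref{eq:concave}, we obtain
\begin{equation}\label{eq:outer}
-\Delta(v_1)\geq\frac{\delta_1}{8}\int_{v_1}^V\left(\frac v{v_1}\right)^{4/3}\left(1-\frac vV\right)\frac{\dd v}{v^2}\geq C_1\,\delta_1V^{1/3}.
\end{equation}

The left-hand side is bounded independently of the star. Indeed, if $\Delta(v_1)<0$, then $\Delta<0$ on $[v_0,v_1]$ by Eq.~\eqref{eq:key}. On that interval Eq.~\eqref{eq:Delta} gives $(-1/\Delta)'\geq u$, and hence $-\Delta(v_1)\leq1/\int_{v_0}^{v_1}u\,\dd v$. It follows that $\delta_1\leq C_2V^{-1/3}$.

On $[0,v_1]$ we have $\delta\mu\leq2\delta_1$ by Eq.~\eqref{eq:concave}. Moreover $\rho_0<1/[2Vu(V)]$, which tends to zero as $V\to\infty$. Since $u$ is bounded, $s$ and $s_0$ tend to $1$ on $[0,v_1]$, uniformly in $v$ and in the star. Equation~\eqref{eq:Zlow} now yields $k\geq2(1-\bar\tau)-o(1)$, so $k\geq7/6$ for large $V$. Also $g\geq-C_3\delta_1/v^2$, because $\tau$ and $E$ are bounded. Integrating Eq.~\eqref{eq:key} up to $v_1$ from a point near the center at which $\Delta>0$, we find
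\begin{equation}\label{eq:inner}
-\Delta(v_1)<C_3\,\delta_1\int_0^{v_1}\left(\frac v{v_1}\right)^{7/6}\frac{\dd v}{v^2}=\frac{6C_3}{v_1}\,\delta_1 .
\end{equation}
For large $V$ this contradicts Eq.~\eqref{eq:outer}, including when $\delta_1=0$. Therefore:

\result{2}{For every four-dimensional ZK theory satisfying (i) and (ii) there is a radius $R_0$ with the following property. For $R\geq R_0$, a star of mass $M$ and radius $R$ with non-increasing density exists if and only if $X(V,M)>0$ and $\mathcal C(M,R)<1$.}

\subsection{The odd-parity family}

The four-dimensional theories proposed in~\cite{ACV} are
\begin{equation}\label{eq:odd}
\bm\beta_{\rm odd}=-2r-\frac{2\ell^2}{\sqrt{r^2+\ell^2}}\left(\frac\ell r\right)^{2n+1}.
\end{equation}
Appendix~\ref{app} shows that all of them are covered by Result 2, and that $n=0$ is covered by Result 1.

The case integrated numerically in~\cite{ACV} is $n=1$. It violates Eq.~\eqref{eq:cond}, since $\tau<-1$ near the center. Nevertheless, the balance between center and envelope used above can be made quantitative. We do this in App.~\ref{app}, with the following outcome.

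\result{3}{Consider the theory~\eqref{eq:odd} with $n=1$ and any $\ell>0$. For all $M$ and $R$, a star with non-negative and non-increasing density exists if and only if $X(V,M)>0$ and $\mathcal C(M,R)<1$.}

The infinite-pressure boundary found numerically in~\cite{ACV} is thus the curve $\mathcal C=1$, and it is the true Buchdahl limit of that theory.

\subsection{Properties of the limit}

In the theories of Results 1 and 3, fix a mass for which the vacuum solution has a non-degenerate outer horizon at $r_+$. A star with $R>r_+$ and constant density can be regarded as a star of any larger radius, with an envelope of zero density. The radii $R>r_+$ that are allowed therefore form an interval $R>R_{\rm B}(M)$. By Eq.~\eqref{eq:Js},
\begin{equation}\label{eq:Cavg}
\mathcal C=s_R\int_{s_R}^1\frac{\dd\tilde s}{\tilde s^2(1-\tau)}\leq\frac{1-s_R}{1-\bar\tau(V)} .
\end{equation}
This has two consequences.
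\begin{itemize}
\item As $R\to r_+$ the integral is dominated by its lower end, and $\mathcal C\to1/[1-\tau(r_+)]$. Non-degeneracy means $\tau(r_+)>0$, so $R_{\rm B}>r_+$. A finite gap separates all these stars from black holes.
\item At $R=R_{\rm B}$ we have $s_R\leq\bar\tau(V)$. For $D=4$, the limiting Misner--Sharp compactness $2m(R)/R=1-s_R^2$ is then at least $1-\bar\tau(V)^2$. This exceeds $8/9$ for all the theories~\eqref{eq:family} and for $n=0,1$ in Eq.~\eqref{eq:odd}, which proves the mitigation observed in~\cite{ACV}.
\end{itemize}

\section{Compactness bounds for KMT theories}
\label{sec:KMT}

We now turn to the second family. Here Eq.~\eqref{eq:C} reads $s_R>q$, with
\begin{equation}
q=\left.1-\frac{2\psi h_\psi}{(D-1)h}\right|_{\psi=\psi_R},\qquad c\,h(\psi_R)=\frac MV .
\end{equation}
We first derive a slightly weaker inequality that holds for all profiles, and then show that some weakening is unavoidable.

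\subsection{A bound independent of the density profile}

We use Buchdahl's argument in the form adapted to these theories in~\cite{Wright,Bueno}. The new step is to stop it at a radius $r_0$ fixed by the theory, outside which the conditions that it needs follow from $\chi>0$. Choose $r_0$ such that
\begin{equation}\label{eq:r0}
2h_{\psi\psi}\leq r_0^2\,h_\psi\qquad\text{for}\qquad0\leq\psi\leq r_0^{-2}.
\end{equation}
Any sufficiently large $r_0$ will do. For the Hayward theory~\cite{Hayward,KMT}, $h=\psi/(1-\ell^2\psi)$, we can take $r_0^2=5\ell^2$. For the Gauss--Bonnet form $h=\psi+\ell^2\psi^2$ we can take $r_0^2=4\ell^2$. For concave $h$ we can take $r_0=0$.

Consider a star with $R>r_0$ and non-increasing mean density, so that $\psi$ is non-increasing. For $r\geq r_0$, positivity of $\chi$ gives $\psi<r^{-2}\leq r_0^{-2}$. Equations~\eqref{eq:KMTdef} and~\eqref{eq:r0} then imply
\begin{equation}\label{eq:KMTder}
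\frac{\dd\rho_e}{\dd\psi}=c\,\frac{(D-3)h_\psi-2\psi h_{\psi\psi}}{D-1}\geq0,\qquad
\frac{\partial}{\partial\psi}\ln\frac us=\frac{r^2}{2s^2}-\frac{h_{\psi\psi}}{h_\psi}\geq0 .
\end{equation}
The first inequality gives $Y'\leq0$, so $Y\geq Y(V)=q\rho_0$. The second shows that $u/s$ is at least its constant-density value, which is $-s_0'/[\rho_0(1-q)]$. If $q>0$, integrating $\zeta'=uY/s$ from $r_0$ to $R$ gives
\begin{equation}
s_R>s_R-\zeta|_{r_0}\geq\frac{q}{1-q}\left(\sqrt{1-\psi_Rr_0^2}-s_R\right).
\end{equation}
Rearranging, and noting that the conclusion is trivial for $q\leq0$, we arrive at:

\result{4}{In any KMT theory, every star with $R>r_0$ and non-increasing mean density satisfies
\begin{equation}\label{eq:KMTbound}
s_R>q\,\sqrt{1-\psi_R\,r_0^2}\,.
\end{equation}}

Only $M$, $R$ and the theory enter this bound. It is sharp for concave $h$. In general, since $\psi_R<R^{-2}$, it differs from the constant-density limit by a relative amount of order $r_0^2/R^2$ at most.

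\subsection{Exceeding the constant-density limit}

Take $M$ and $R$ at the constant-density limit, $s_R=q>0$, and assume that $h_{\psi\psi}(\psi_R)>0$. The limiting solution has
\begin{equation}
Y=Y_0=q\rho_0,\qquad\zeta=\zeta_0=Y_0\int_0^vF_0\,\dd v=O(r^2),
\end{equation}
where $F=u/s$ and the subscript $0$ refers to constant density.

We now move a little mass into a core of radius $r_1$ and volume $v_1$, keeping $M$ and $R$ fixed. The perfect fluid has density $\rho_0+\epsilon(1-v_1/V)$ inside the core and $\rho_0-\epsilon v_1/V$ outside it. To first order in $\epsilon$,
\begin{equation}
\delta\psi=\frac{\epsilon}{c\,h_\psi}\left[\min\left(1,\frac{v_1}{v}\right)-\frac{v_1}{V}\right]\geq0 .
\end{equation}
Solve the linear system for $(\zeta,Y)$ in Eq.~\eqref{eq:lin} inwards from the surface, where the data are unchanged. Its coefficients are integrable at the center and depend smoothly on $\epsilon$. To first order,
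\begin{equation}
\left(Y_0\,\delta\zeta-\zeta_0\,\delta Y\right)'=Y_0^2\,\delta F-\frac{\zeta_0^2}{s_0}\,\delta\rho_e' .
\end{equation}
Integrate this over the star, with an integration by parts in the last term. We have $(\zeta_0^2/s_0)'=F_0\,O(r^2)$, while $\delta F$ and $\delta\rho_e$ follow from the derivatives in Eq.~\eqref{eq:KMTder}. The outcome is
\begin{equation}\label{eq:dzeta}
\delta\zeta(0)=Y_0\int_0^V\left[\frac{h_{\psi\psi}}{h_\psi}+O(r^2)\right]\delta\psi\;F_0\,\dd v,
\end{equation}
where the $O(r^2)$ term does not depend on $r_1$.

The measure $F_0\,\dd v$ is comparable to $r\,\dd r$. For small $r_1$, the first term in Eq.~\eqref{eq:dzeta} therefore contributes at least a positive constant times $\epsilon r_1^2$. The second contributes $O(\epsilon r_1^3)$, because $D\geq4$. Fixing $r_1$ small and then $\epsilon>0$ small, we obtain $\zeta(0)>0$.

Since $Y>0$ for small $\epsilon$, $\zeta$ increases outwards and is positive throughout. The pressure $p=sY/\zeta-\rho_e$ is then finite. It is positive in the interior because $(p\zeta)'=-\rho\zeta'<0$. By continuity, all of this persists when $R$ is slightly increased at fixed $\psi_R$, which lowers $s_R$ and leaves $q$ unchanged. Hence:

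\result{5}{In any KMT theory, near every point of the constant-density limit $s_R=q>0$ at which $h_{\psi\psi}(\psi_R)>0$, there are perfect fluid stars with $s_R<q$. They have positive, non-increasing density and finite, positive pressure.}

This applies to the Hayward theory, and to every $h$ whose higher-order Taylor coefficients are non-negative and not all zero. In those theories the extra conditions under which a constant-density star is extremal in~\cite{Bueno} cannot simply be dropped.

\section{Stability of inner fluid cores}
\label{sec:cores}

Equation~\eqref{eq:uniform} also describes fluid cores inside an inner horizon. If $\rho_e\leq0$ throughout the core, Eq.~\eqref{eq:Js} gives $\mathcal C\leq1-s_R<1$, so the solution is regular however close its surface is to the horizon. It was suggested in~\cite{ACV} that these cores may inherit the instability of the inner horizon. We confirm this for cores close to the horizon, following Chandrasekhar's method~\cite{Chandra}. Charged analogues in general relativity were studied numerically in~\cite{Masa}.

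\subsection{Pulsation equation}

Let the metric~\eqref{eq:metric} depend on time, and consider a perfect fluid with adiabatic sound speed $c_s>0$. Define
\begin{equation}
w=\rho+p,\qquad\mathcal A=Sr^{D-2},\qquad\mathcal D=\partial_v-p\,\partial_\mu,\qquad\Phi=\frac{\mathcal DX}{2X},
\end{equation}
where $\mathcal D$ acts at fixed $p$. Displace each fluid shell by a volume $\zeta\xi(v)e^{-i\omega t}$, and denote comoving variations by $\delta_L$.

The $rr$ master equation contains no time derivatives, so $\zeta'/\zeta=\Phi(v,\mu,p)$ still holds to first order. The $tr$ equation, $\bm\beta\,\partial_t\chi/(2\chi)=8\pi r^{D-2}T_{tr}$, gives $\delta_L\mu=-p\zeta\xi$. The proper volume of a shell is $\dd v/s$, so its fractional compression is
\begin{equation}
\theta=-(\zeta\xi)'+\frac{\delta_Ls}{s}=-(\zeta\xi)'+\Phi\zeta\xi=-\zeta\xi' .
\end{equation}
The remaining variations are
\begin{equation}
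\delta_L\rho=w\theta,\quad\delta_Lp=c_s^2w\theta,\quad\delta_L(p')=(\delta_Lp)'-p'(\zeta\xi)',\quad\delta_L\Phi=\zeta\xi\,\mathcal D\Phi+\frac{u}{s^2}\delta_Lp .
\end{equation}
Inserting these in the Euler equation, $\omega^2w\xi/(\zeta s^2\mathcal A^2)=\delta_L(p'+w\Phi)$, we obtain
\begin{equation}\label{eq:puls}
-\left(\frac{c_s^2w\zeta^3}{s}\,\xi'\right)'=(\omega^2-U)\,\frac{w\zeta}{s^3\mathcal A^2}\,\xi,\qquad
U=\tfrac12\zeta^2\mathcal A^2\,\mathcal D^2X-(\mathcal AuY)^2 .
\end{equation}
The boundary conditions are $\xi(0)=0$ and $\delta_Lp(V)=0$, and the second is the natural one for this Sturm--Liouville problem. With $\dd\varpi=w\zeta\,\dd v/(s^3\mathcal A^2)$, the lowest eigenvalue therefore satisfies
\begin{equation}\label{eq:rayleigh}
\omega_0^2\int\xi^2\,\dd\varpi\leq\int U\xi^2\,\dd\varpi+\int\frac{c_s^2w\zeta^3}{s}\,\xi'^2\,\dd v
\end{equation}
for every trial function $\xi$ that vanishes near the center.

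\subsection{Cores close to the inner horizon}

Fix $M$, and let the inner horizon $r_-$ have surface gravity $\kappa=-\tfrac12\,\dd X/\dd r>0$. Consider regular constant-density cores with $R\to r_-$, so that $s_R\to0$, and keep $c_s$ bounded. On a sufficiently thin but fixed shell $V-d\leq v\leq V$, the following hold uniformly in $R$:
\begin{itemize}
\item $(s^2)'=2u(\rho_e-\rho_0)$ is negative and bounded away from zero, so $s^2-s_R^2$ is comparable to $V-v$.
\item By Eq.~\eqref{eq:uniform}, $0<\zeta\leq s$ and $p\zeta=\rho_0(s_R-\zeta)=O(s)$. Hence $\zeta^2\mathcal D^2X=O(s^2)$.
\item $Y'=\zeta\rho_e'/s$ is bounded, and at the surface $\mathcal AuY=\tfrac12\mathcal A\,\partial_vX=-\kappa+O(s_R^2)$.
\end{itemize}
Together these give $U=-\kappa^2+O(s^2)$ on the shell.

Choose a trial function that rises smoothly from $0$ at $V-d$ to $1$ at $V-d/2$, and equals $1$ from there to the surface. Because $w\zeta=\rho_0s_R$, the measure $\dd\varpi$ is comparable to $s_R|\dd s|/s^2$ on the shell. Thus $\int\xi^2\,\dd\varpi$ stays bounded away from zero. Both $\int s^2\xi^2\,\dd\varpi$ and the last term in Eq.~\eqref{eq:rayleigh} are $O(s_R)$. We conclude:

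\result{6}{In both families, and for any bounded sound speed, constant-density cores whose surface is sufficiently close to a non-degenerate inner horizon are radially unstable, with $\omega_0^2\leq-\kappa^2+O(s_R)$.}

\section{Conclusions}
\label{sec:conc}

We have shown that the mitigated Buchdahl limit of ZK theories, previously obtained numerically for constant density~\cite{ACV}, is given by the quadrature~\eqref{eq:C} and is a sharp bound for general non-increasing density profiles. The bound holds for all masses in the Bardeen and Fan--Wang theories and in the model of~\cite{ACV}. It holds for large stars in four dimensions under mild assumptions on $\bm\beta$.

The two families of theories differ on this point. In four-dimensional ZK theories satisfying those assumptions, concentrating matter towards the center never allows a large star to be more compact. In KMT theories with $h_{\psi\psi}>0$ a small dense core always does, though only within the margin allowed by Eq.~\eqref{eq:KMTbound}. The two families agree, on the other hand, in the instability of fluid cores close to the inner horizon.

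Several questions remain. We have not found the exact optimum in KMT theories with convex $h$, nor settled the theories~\eqref{eq:odd} with $n\geq2$ for $R<R_0$. Master field equations without a potential have not been considered. Result 6 concerns linear radial perturbations, and says nothing about cores far from the horizon. Finally, ZK theories in which $\bm\beta$ diverges at $r=0$ fail the conditions of~\cite{Parity} for evolving generic matter through a regular center. This does not affect the static bounds. It does suggest that the nonlinear development of the core instability is best studied in the KMT family.

\appendix

\section{Estimates for the odd-parity family}
\label{app}

Set $\ell=1$ in Eq.~\eqref{eq:odd}, so that $B=r+r^{-2n-1}(1+r^2)^{-1/2}$, and define
\begin{equation}
x=\frac{r^2}{1+r^2},\qquad\eta=r^{2n+2}\sqrt{1+r^2},\qquad j=\frac{x(2n+3x)}{2n+2+x}\in[0,1].
\end{equation}
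For $\sigma=3\tau$, differentiation gives
\begin{equation}\label{eq:sigma}
\sigma=1-\frac{2n+2+x}{1+\eta},\qquad9v\tau'=r\frac{\dd\sigma}{\dd r}=(1-\sigma)(2n+1+\sigma+j).
\end{equation}
Thus $\sigma<1$, and $\sigma$ eventually increases to $1$, so conditions (i) and (ii) hold for all $n\geq0$. For $n=0$ we have $-1\leq\sigma<1$, and $0\leq18v\tau'\leq2(1-\sigma)(2+\sigma)\leq9/2<9-\sigma^2$, which is Eq.~\eqref{eq:cond}.

We now prove Result 3, so $n=1$ from here on. The decimals below are rounded values of elementary functions.

\emph{Shape of $\sigma$.} We have $3+\sigma=(4\eta-x)/(1+\eta)$. The ratio $4\eta/x=4r^2(1+r^2)^{3/2}$ increases with $r$ and exceeds $1.39$ at $r=1/2$. So $\sigma$ starts at $-3$, dips below that value, and returns to it at some $r<1/2$. From there on it increases, by Eq.~\eqref{eq:sigma}. Since $4\eta-x\geq4r^4-r^2\geq-1/16$, we get
\begin{equation}
\bar\tau=\max(-1,\tau),\qquad\tau\geq-1-\tfrac1{48}.
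\end{equation}
The only zero of $\sigma$ is at the minimum $r_*$ of $B$, and $1.22<r_*<1.25$. Hence $B(r_*)\leq B(1.25)<1.57$, and $x<0.61$ and $j<0.51$ for $r\leq r_*$.

If $R\leq r_*$, then $\tau\leq0$ and $\mathcal C<1$ by Eq.~\eqref{eq:Cavg}, so there is nothing to prove. Let $R>r_*$. Because $\rho\geq0$ and $\chi(r_*)>0$, we have $2\mu<B(r_*)$ for $r\leq r_*$. Therefore
\begin{equation}\label{eq:smin}
1-s^2\leq\frac{B(r_*)}{B(r)}\qquad(r\leq r_*).
\end{equation}

\emph{Positivity of $\Gamma$ for $r\geq1/2$.} Here Eq.~\eqref{eq:Glow} applies, and reads
\begin{equation}
\Gamma\geq\frac{(1+s)^2}{36}\,P,\qquad P=(3+\sigma)\left[3-\sigma-2\lambda(1-\sigma)\right]-2\lambda j(1-\sigma).
\end{equation}
If $\sigma\geq0$, then $\lambda\leq1$ gives $P\geq3-2j>0$.

If $\sigma<0$, Eq.~\eqref{eq:sigma} gives $r\,\dd\sigma/\dd r\leq(4+j)^2/4<5.12$. Integrating $\dd\ln B=\sigma\,\dd\ln r$, we find $\ln[B/B(r_*)]\geq(\sigma/3.2)^2$. Write $s=\tanh\vartheta$, so that $\lambda=e^{-2\vartheta}$. Equation~\eqref{eq:smin} and $\cosh^2\vartheta\leq e^{\vartheta^2}$ imply $\vartheta\geq|\sigma|/3.2$. Consequently
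\begin{equation}
\lambda(1-\sigma)\leq(1+|\sigma|)\,e^{-5|\sigma|/8}.
\end{equation}
The right-hand side has its maximum, which is below $1.1$, at $|\sigma|=0.6$. It is below $0.71$ for $|\sigma|\geq2.6$. There are then two cases.
\begin{itemize}
\item For $|\sigma|\leq2.6$,
\begin{equation}\label{eq:Pmid}
P\geq(3-|\sigma|)(0.8+|\sigma|)-2.2\,j\geq1.36-1.13>0 .
\end{equation}
\item For $2.6\leq|\sigma|<3$, we have $P\geq4.18\,(3+\sigma)-1.42\,j$. In addition,
\begin{equation}
3+\sigma=\frac{(4\eta-x)(1-\sigma)}{4+x}\geq\frac{1.4\,x}{4+x},\qquad j\leq\frac{3.83\,x}{4+x}.
\end{equation}
Since $4.18\times1.4>1.42\times3.83$, again $P>0$.
\end{itemize}

\emph{The shell $0.7\leq r\leq0.9$.} Here $1.36\leq|\sigma|\leq2.35$, $j\leq0.34$ and $B\geq1.919$. Equation~\eqref{eq:smin} gives $s\geq0.42$, and the first inequality in Eq.~\eqref{eq:Pmid} gives $P\geq1.29$. So $\Gamma\geq0.07$ and $g\geq0.07\,\delta\mu/v^2$. On the larger interval $1/2\leq r\leq0.9$ we have $\tau<0$ and $Z\geq(1-\tau)/2$, so that $k\geq2Z-2\tau\geq1-\sigma>2$.

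\emph{The center $r\leq1/2$.} Here $-1.021\leq\tau\leq-0.975$, $j\leq0.124$ and $B\geq7.65$. Thus $s_0\geq s\geq0.89$ and $v\tau'\leq0.09$. Equation~\eqref{eq:Zlow} gives $Z\geq0.976$, while $\tau^2\leq1.043$ and $E\leq1.077$. It follows from Eq.~\eqref{eq:Gamma} that
\begin{equation}
\Gamma\geq-0.125,\qquad g\geq-0.18\,\frac{\delta\mu}{v^2},\qquad k\geq2Z-2\tau>3 .
\end{equation}

\emph{Balance.} Let $v_0$ now be the volume at $r=1/2$, normalize $W(v_0)=1$, and let $\delta_0\geq0$ be the value of the function~\eqref{eq:concave} at $v_0$. The center contributes to $\int Wg\,\dd v$ at least
\begin{equation}
-0.18\,\delta_0\int_0^{v_0}\left(\frac v{v_0}\right)^3\frac{\dd v}{v^2}=-0.09\,\frac{\delta_0}{v_0}.
\end{equation}
On the shell $0.7\leq r\leq0.9$, which is $2.744\leq v/v_0\leq5.832$, we have $W\geq(v/v_0)^2$. Also $V/v_0\geq14.4$. The shell therefore contributes at least
\begin{equation}
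0.07\,\frac{\delta_0}{v_0}\int_{2.744}^{5.832}\left(1-\frac{\tilde v}{14.4}\right)\dd\tilde v\geq0.15\,\frac{\delta_0}{v_0}.
\end{equation}
Everywhere else $g\geq0$. Hence $\int_\varepsilon^VWg\,\dd v\geq0$ for every $\varepsilon<v_0$. Choosing $\varepsilon$ so small that $\Delta(\varepsilon)>0$, Eq.~\eqref{eq:key} gives $\Delta(V)>0$. The converse again follows from Eq.~\eqref{eq:uniform}, which completes the proof of Result 3.

\begin{thebibliography}{99}
\bibitem{Buchdahl} H.~A.~Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).
\bibitem{Bondi} H.~Bondi, Proc. R. Soc. Lond. A \textbf{282}, 303 (1964).
\bibitem{PdL} J.~Ponce de Le\'on and N.~Cruz, Gen. Rel. Grav. \textbf{32}, 1207 (2000).
\bibitem{Guven} J.~Guven and N.~\'O~Murchadha, Phys. Rev. D \textbf{60}, 084020 (1999).
\bibitem{Master} R.~Carballo-Rubio, ``Master field equations for spherically symmetric gravitational fields beyond general relativity,'' Nature Commun. (2026).
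\bibitem{ZK} J.~Ziprick and G.~Kunstatter, Phys. Rev. D \textbf{82}, 044031 (2010).
\bibitem{KMT} G.~Kunstatter, H.~Maeda and T.~Taves, Class. Quant. Grav. \textbf{33}, 105005 (2016).
\bibitem{ACV} J.~Arrechea, R.~Carballo-Rubio and M.~Visser, ``Effective geometrostatics of spherical stars beyond general relativity,'' arXiv:2603.24269.
\bibitem{Bueno} P.~Bueno, R.~A.~Hennigar, \'A.~J.~Murcia and A.~Vicente-Cano, ``Buchdahl limits in theories with regular black holes,'' arXiv:2512.19796.
\bibitem{Wright} M.~Wright, ``Buchdahl's inequality in five dimensional Gauss-Bonnet gravity,'' arXiv:1507.05560.
\bibitem{CD} S.~Chakraborty and N.~Dadhich, ``Limits on stellar structures in Lovelock theories of gravity,'' arXiv:2005.07504.
\bibitem{Park} M.-I.~Park, ``Ho\v{r}ava stars revisited: New phases of incompressible stars and black holes, and Buchdahl's theorem,'' arXiv:2607.23172.
\bibitem{Bardeen} J.~M.~Bardeen, in \textit{Proceedings of GR5} (Tbilisi, 1968), p.~174.
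\bibitem{FW} Z.-Y.~Fan and X.~Wang, Phys. Rev. D \textbf{94}, 124027 (2016).
\bibitem{CCV} R.~Carballo-Rubio, C.~Coviello and V.~Vellucci, ``Regularizing gravity in the presence of matter fields,'' arXiv:2611.27367.
\bibitem{Hayward} S.~A.~Hayward, Phys. Rev. Lett. \textbf{96}, 031103 (2006).
\bibitem{Chandra} S.~Chandrasekhar, Astrophys. J. \textbf{140}, 417 (1964).
\bibitem{Masa} A.~D.~D.~Masa, J.~P.~S.~Lemos and V.~T.~Zanchin, ``Stability of electrically charged stars, regular black holes, quasiblack holes, and quasinonblack holes,'' arXiv:2301.06563.
\bibitem{Parity} F.~Thaalba, J.~Arrechea and S.~Liberati, ``A parity selection rule for regular black holes,'' arXiv:2608.02481.
\end{thebibliography}

\end{document}
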